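\documentclass[11pt,leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newcommand{\A}{{\rm A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ex}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A Short Proof of the Solvability of Initial-Boundary Value Problems for a Parabolic-Dispersive System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a strongly parabolic system with a third order dispersion term on the half-line, and give a short proof of the solvability theorems of Aiki and Iguchi. The solution is obtained by one contraction around the linear KdV--Burgers equation with a large viscosity. The equation is not regularized, and both signs of the dispersion are treated together. We also show that, in the higher order case, one of the regularity assertions in the original statement needs an additional assumption, and we give a necessary and sufficient condition for it.
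\end{abstract}

\section{Introduction}

This paper is concerned with two initial-boundary value problems on the half-line. For $\alpha<0$,
\begin{equation}\label{neg}
\left\{
\begin{array}{ll}
u_t=\alpha u_{xxx}+\A(w,\partial_x)u+f, & x>0,\ 0<t<T,\\
u(x,0)=u_0(x), & x>0,\\
u_x(0,t)=0, & 0<t<T,
\end{array}\right.
\end{equation}
and for $\alpha>0$,
\begin{equation}\label{pos}
\left\{
\begin{array}{ll}
u_t=\alpha u_{xxx}+\A(w,\partial_x)u+f, & x>0,\ 0<t<T,\\
u(x,0)=u_0(x), & x>0,\\
u(0,t)=e,\quad u_x(0,t)=0, & 0<t<T.
\end{array}\right.
\end{equation}
The unknown $u$ and the data $u_0$, $f$ take values in $\R^m$, the given function $w(x,t)$ takes values in $\R^k$, and $e\in\R^m$ is constant. The operator
\[
\A(w,\partial_x)=\A_0(w)\partial_x^2+\A_1(w)\partial_x+\A_2(w)
\]
has matrix coefficients depending smoothly on $w$. We assume that on each bounded subset of $\R^k$ we have $\A_0+\A_0^*\ge\delta{\rm I}$ for some $\delta>0$.

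These problems were introduced by Aiki and Iguchi \cite{AI1}, who applied them in \cite{AI2} to a vortex filament with axial flow. Their solvability results are Theorems 5.1 and 6.1 of \cite{AI1}; all our references to that paper are to the arXiv version. For $\alpha<0$ they add the term $-\alpha\varepsilon u_{tx}$, smooth the data, and correct $f$ to fit the compatibility conditions of the new equation. They then solve a model problem by Fourier and Laplace transforms in Sobolev--Slobodetski\u\i\ spaces, iterate, derive estimates uniform in $\varepsilon$, and let $\varepsilon\to0$. For $\alpha>0$ they use a different, fourth order, regularization. We know of no other proof of these theorems.

As is pointed out in \cite{AI1}, the obstacle to using the theory of the KdV--Burgers equation is that a second order term is not a regular perturbation of it. Our proof rests on the observation that the perturbation is nevertheless small enough if the viscosity is chosen suitably. We write the system as
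\[
u_t=\alpha u_{xxx}+\mu u_{xx}+g,\qquad g=\big(\A(w,\partial_x)-\mu\partial_x^2\big)u+f .
\]
Up to lower order terms, the energy inequality bounds $u_{xxx}$ by $\mu^{-1}g_x$ in $L^2$, for either sign of $\alpha$. On the other hand, $|\A_0-\mu{\rm I}|\le\theta\mu$ with $\theta<1$ when $\mu$ is large. This gives a contraction. We apply it directly to the highest time derivative of $u$, so that the compatibility conditions are used as they are given.

The individual tools are known. Comparing a coercive operator with a multiple of a simple one goes back to Zarantonello \cite{Z}, and underlies the methods of Koshelev \cite{K} and Campanato \cite{C} for elliptic and parabolic systems. Combining semigroups, energy estimates and contraction is customary for equations of KdV type; see Pazoto and Rosier \cite{PR} and Gallego and Pazoto \cite{GP}. Exponentially weighted norms and solving first for a time derivative are also standard devices. The $H^2$ energy, and the use of the equation at $x=0$ when $\alpha>0$, are taken from \cite{AI1}. We use no result of \cite{AI1}, and the only existence theorem we quote is the Lumer--Phillips theorem with Duhamel's formula.

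One point in the statement has to be corrected. The theorems of \cite{AI1} assert that compatible data $u_0\in H^{2+3l}$, $f\in Y^l$, $w\in Z^l$ give a unique solution in $X^l$ (see Section 2 for these spaces). This is true for $l=0$, but {\it for $l\ge1$ it is false as printed}: $u\in X^l$ forces $\A(w,\partial_x)u+f\in L^2(0,T;H^{3l})$, whereas $f$ and $w$ are given only $3l-1$ derivatives in $x$. Under exactly the hypotheses of \cite{AI1}, we prove existence, uniqueness, and all the asserted regularity except the last spatial derivative of $\partial_t^ju$ for $j<l$. We then determine when that derivative is square integrable. A sufficient condition is that $f$ and $w$ belong to a space $W^l$, whose norm already appears, for the forcing term, in the $\varepsilon$-uniform estimate of \cite[Section 5]{AI1}.

The paper is arranged as follows. Section 2 fixes the function spaces, and Section 3 the compatibility conditions. In Section 4 we solve the problem with constant coefficients. In Section 5 we solve (\ref{neg}) and (\ref{pos}) and state the main theorem. Section 6 contains the counterexamples to the uncorrected statement.

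\section{Function Spaces}

All functions are real, and may be vector or matrix valued. We write $(\cdot,\cdot)$ and $\|\cdot\|=\|\cdot\|_0$ for the inner product and norm of $L^2=L^2(\R_+)$. For an integer $s\ge1$ we equip $H^s=H^s(\R_+)$ with
\[
(u,v)_s=(u,v)+(\partial_x^su,\partial_x^sv),\qquad \|u\|_s^2=(u,u)_s ,
\]
which is equivalent to the usual norm. We fix $T>0$ and abbreviate $C^j([0,T];H^s)$, $H^j(0,T;H^s)$ and $L^p(0,T;H^s)$ to $C^jH^s$, $H^jH^s$ and $L^pH^s$. For an integer $l\ge0$, the spaces of \cite{AI1} are
\begin{align*}
X^l&=\bigcap_{j=0}^l\big(C^jH^{2+3(l-j)}\cap H^jH^{3+3(l-j)}\big),\\
Y^l&=\Big\{f\in\bigcap_{j=0}^{l-1}C^jH^{3(l-j)-1};\ \partial_t^lf\in L^2H^1\Big\},\\
Z^l&=\Big\{w\in\bigcap_{j=0}^{l-1}C^jH^{3(l-j)-1};\ \partial_t^lw\in L^\infty H^1\Big\}.
\end{align*}
We also use
\[
\tilde X^l=H^lH^3\cap\bigcap_{j=0}^lC^jH^{2+3(l-j)},\qquad
W^l=\bigcap_{j=0}^{l-1}H^jH^{3(l-j)} .
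\]
An empty intersection imposes no condition. In particular $\tilde X^0=X^0=C^0H^2\cap L^2H^3$. For solutions in $X^0$, the equations are understood in $L^2(0,T;L^2)$.

We recall the elementary inequalities
\begin{equation}\label{sob}
\|y\|_{L^\infty}^2\le2\|y\|\|y_x\|,\qquad
\|yz\|_r\le C\|y\|_s\|z\|_r\quad(0\le r\le s,\ s\ge1).
\end{equation}
For smooth $F$ and $s\ge1$, the map $y\mapsto F(y)-F(0)$ is smooth on $H^s$, its derivatives are bounded on bounded sets, and $\|F(y)-F(0)\|_s\le C(\|y\|_{L^\infty})\|y\|_s$. By the chain rule in $t$, it follows that
\begin{equation}\label{coef}
\A_n(w)-\A_n(0)\ \mbox{ lies in $Z^l$ if $w\in Z^l$, and in $W^l$ if $w\in Z^l\cap W^l$}
\end{equation}
for $n=0,1,2$. We write $\A=\A(w,\partial_x)$, and $\A^{(i)}$ for the operator obtained by differentiating its coefficients $i$ times in $t$. For $w\in Z^l$ and almost every $t$,
\begin{equation}\label{Ai}
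\|\A^{(i)}z\|_1\le C\|z\|_3\qquad(0\le i\le l).
\end{equation}

Finally, we put
\[
(Jz)(t)=\int_0^tz(\tau)\,\dd\tau,\qquad
[z]_s^2=\int_0^T\ex^{-2\gamma t}\|z(t)\|_s^2\,\dd t,
\]
where $\gamma\ge1$ is a parameter. Young's convolution inequality gives $[Jz]_s\le\gamma^{-1}[z]_s$. Until $\gamma$ is fixed in the proof of Lemma \ref{fix}, constants $C$ are independent of $\gamma$.

\section{Compatibility Conditions}

We write the boundary conditions of both problems as $Bu=b$, where
\[
\begin{array}{lll}
Bu=u_x|_{x=0}, & b=0 & \mbox{if }\alpha<0,\\[1mm]
Bu=(u,u_x)|_{x=0}, & b=(e,0) & \mbox{if }\alpha>0 .
\end{array}
\]
When $\alpha<0$ we set $e=0$. Let $V=\{u\in H^2;\ Bu=0\}$, with the inner product $(\cdot,\cdot)_2$.

Let $u_0\in H^{2+3l}$, $f\in Y^l$ and $w\in Z^l$. The initial values of $\partial_t^ju$ dictated by the equation are $\phi_0=u_0$ and
\begin{equation}\label{phi}
\phi_{j+1}=\alpha\partial_x^3\phi_j+\sum_{i=0}^j\binom ji\A^{(i)}\big|_{t=0}\,\phi_{j-i}+\partial_t^jf\big|_{t=0}\qquad(0\le j<l).
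\end{equation}
By (\ref{sob}), (\ref{coef}) and induction on $j$,
\begin{equation}\label{data}
\|\phi_j\|_{2+3(l-j)}\le C\Lambda\quad(0\le j\le l),\qquad
\Lambda:=\|u_0\|_{2+3l}+\|f\|_{Y^l}.
\end{equation}

\begin{df}
The data satisfy the compatibility conditions up to order $l$ if $B\phi_0=b$ and $B\phi_j=0$ for $1\le j\le l$.
\end{df}

For $\alpha<0$ this is Definition 3.1 of \cite{AI1}. For either sign, the conditions are necessary for the existence of a solution in $X^l$.

\section{Construction and Estimate of the Solution for Constant Coefficients}

Let $\mu>0$ and $L=\alpha\partial_x^3+\mu\partial_x^2$. In this section we solve
\begin{equation}\label{model}
u_t=Lu+g,\qquad u|_{t=0}=a,\qquad Bu=0 .
\end{equation}

\subsection{The Stationary Problem}

The first lemma is our only energy calculation. The exact coefficients $\mu$ and $\mu^{-1}$ in it are essential.

\begin{lm}\label{energy}
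If $u\in H^5$, $g\in H^2$ and $Lu+g\in V$, then
\[
2(Lu+g,u)_2+\mu\|u\|_3^2\le\mu^{-1}\|g\|_1^2+C\big(\|u\|_2\|u\|_3+\|g\|\|g\|_1\big).
\]
\end{lm}
\begin{pf}
Put $v=Lu+g$. Since $v_x(0)=0$, integration by parts gives
\begin{align*}
(v,u)_2&=(v,u)-(v_x,u_{xxx})\\
&=\frac\alpha2|u_{xxx}(0)|^2-\mu\|u\|_3^2+(Lu+\mu u,u)+\big\{(g,u)-(g_x,u_{xxx})\big\}.
\end{align*}
The term in braces is at most $\|g\|_1\|u\|_3\le\frac1{2\mu}\|g\|_1^2+\frac\mu2\|u\|_3^2$, and the term before it is at most $C\|u\|_2\|u\|_3$. If $\alpha<0$, the boundary term is non-positive. If $\alpha>0$, then $v(0)=0$, that is, $\alpha u_{xxx}(0)=-\mu u_{xx}(0)-g(0)$. By (\ref{sob}), the boundary term is then at most $C(\|u\|_2\|u\|_3+\|g\|\|g\|_1)$.
\end{pf}

\begin{lm}\label{res}
For each $\lambda>0$ there is a bounded linear map $R:H^2\to H^5\cap V$ such that $(\lambda-L)Rg=g$.
\end{lm}
\begin{pf}
The symbol $\lambda+\mu\xi^2+{\rm i}\alpha\xi^3$ of $\lambda-L$ has modulus at least $c(1+|\xi|)^3$ with $c>0$. Extending $g$ to $\R$ and dividing its Fourier transform by the symbol, we obtain a solution $y\in H^5$ of $(\lambda-L)y=g$ which is linear and bounded in $g$. It remains to cancel $By$ by a decaying solution of the homogeneous equation.

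The cubic $P(\zeta)=\alpha\zeta^3+\mu\zeta^2-\lambda$ is negative at $0$ and tends to $+\infty$ as $\alpha\zeta\to+\infty$. Hence it has a real root $\rho$ with the sign of $\alpha$. If $\alpha<0$, we subtract $y_x(0)\rho^{-1}\ex^{\rho x}$ from $y$. If $\alpha>0$, then
\[
P(\zeta)=\alpha(\zeta-\rho)(\zeta^2+\beta\zeta+\beta\rho),\qquad\beta=\rho+\mu/\alpha>0,
\]
and both roots of the quadratic factor have negative real part. In this case we subtract the solution of $z''+\beta z'+\beta\rho z=0$ with $z(0)=y(0)$ and $z'(0)=y_x(0)$.
\end{pf}

\subsection{The Evolution Problem}

We use the Lumer--Phillips theorem in the following form \cite[Chapter 1, Theorems 4.3 and 4.6; Chapter 4, Corollary 2.5]{P}. {\it Let $L:D\to V$ be linear, where $D$ is a subspace of a Hilbert space $V$. Suppose that $(Lu,u)_V\le\omega\|u\|_V^2$ on $D$ and that $(\lambda-L)D=V$ for some $\lambda>\omega$. Then $D$ is dense, and for $a\in D$ and $q\in C^1([0,T];V)$ there is $z\in C^1([0,T];V)$, with values in $D$, such that $z_t=Lz+q$ and $z(0)=a$.}

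\begin{pr}\label{const}
For $a\in V$ and $g\in L^2H^1$, problem {\rm(\ref{model})} has a unique solution $u=S(a,g)\in X^0$, and
\begin{equation}\label{bound}
\|u\|_{X^0}\le C\big(\|a\|_2+\|g\|_{L^2H^1}\big).
\end{equation}
If $a=0$, then
\begin{equation}\label{sharp}
2\gamma[u]_2^2+\mu[u]_3^2\le\mu^{-1}[g]_1^2+C\big([u]_2[u]_3+[g]_0[g]_1\big).
\end{equation}
\end{pr}
\begin{pf}
Let $D=\{u\in H^5\cap V;\ Lu\in V\}$. Lemma \ref{energy} with $g=0$ gives $(Lu,u)_2\le\omega\|u\|_2^2$ on $D$ for some $\omega>0$. Fix $\lambda>\omega$. For $g\in V$ we have $LRg=\lambda Rg-g\in V$, so that $(\lambda-L)D=V$. Thus the theorem above applies.

First let $a\in D$ and $g\in C_c^\infty((0,T);H^2)$. Put $y=Rg$, which is a smooth function of $t$ with values in $H^5\cap V$, and solve
\[
z_t=Lz+\lambda y-y_t,\qquad z(0)=a .
\]
Since $Ly+g=\lambda y$, the function $u=y+z$ solves (\ref{model}). It belongs to $C^1([0,T];V)$ and has values in $H^5$, and the equation shows that $u\in C^0H^3$. As $Lu+g=u_t\in V$, Lemma \ref{energy} yields
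\[
\frac{\dd}{\dd t}\|u\|_2^2+\mu\|u\|_3^2\le\mu^{-1}\|g\|_1^2+C\big(\|u\|_2\|u\|_3+\|g\|\|g\|_1\big).
\]
Young's and Gronwall's inequalities give (\ref{bound}). Multiplying by $\ex^{-2\gamma t}$ and integrating gives (\ref{sharp}). The pairs $(a,g)$ just considered are dense in $V\times L^2H^1$, so existence and both estimates follow in general by continuity.

If $u\in X^0$ solves (\ref{model}) with zero data, then $U=Ju\in C^1([0,T];V)\cap C^0H^3$ satisfies $U_t=u=LU$. The relation $\alpha U_{xxx}=u-\mu U_{xx}$ puts $U(t)$ in $H^4$ and then in $H^5$, hence in $D$. Therefore $\frac{\dd}{\dd t}\|U\|_2^2\le2\omega\|U\|_2^2$. Since $U(0)=0$, we get $U=0$ and $u=0$.
\end{pf}

\section{Solving the System with Variable Coefficients}

Let $u_0\in H^{2+3l}$, $f\in Y^l$ and $w\in Z^l$ satisfy the compatibility conditions up to order $l$. As $w$ is bounded, there are $M,\delta>0$ such that $|\A_0(w)|\le M$ in the operator norm and $\A_0(w)+\A_0(w)^*\ge\delta{\rm I}$. We choose $\mu=2M^2/\delta$. Then
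\begin{equation}\label{theta}
|(\A_0(w)-\mu{\rm I})\xi|^2\le(M^2-\delta\mu+\mu^2)|\xi|^2=\theta^2\mu^2|\xi|^2\qquad(\xi\in\R^m),
\end{equation}
where $\theta=(1-M^2/\mu^2)^{1/2}<1$.

\subsection{The Problem for the Highest Time Derivative}

Define
\[
K=\A-\mu\partial_x^2+\sum_{i=1}^l\binom li\A^{(i)}J^i .
\]
By (\ref{Ai}), $K$ is bounded from $L^2H^3$ to $L^2H^1$. By the Leibniz rule,
\begin{equation}\label{leib}
\partial_t^l(\alpha\partial_x^3+\A)J^lv=Lv+Kv\qquad(v\in L^2H^3).
\end{equation}

\begin{lm}\label{fix}
For $a\in V$ and $h\in L^2H^1$, the problem
\[
v_t=Lv+Kv+h,\qquad v|_{t=0}=a,\qquad Bv=0
\]
has a unique solution $v\in X^0$, and $\|v\|_{X^0}\le C(\|a\|_2+\|h\|_{L^2H^1})$.
\end{lm}
\begin{pf}
By Proposition \ref{const}, the problem is equivalent to
\begin{equation}\label{fp}
v=S(a,h)+S(0,Kv),\qquad v\in L^2H^3 .
\end{equation}
We equip $L^2H^3$ with the equivalent norm $N(z)=(2\gamma[z]_2^2+\mu[z]_3^2)^{1/2}$, and show that $z\mapsto S(0,Kz)$ has norm less than $1$ for large $\gamma$.

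The only third order term in $\partial_x(\A-\mu\partial_x^2)z$ is $(\A_0(w)-\mu{\rm I})z_{xxx}$. In the terms where the derivative falls on a coefficient, we estimate that derivative in $L^2$, and $z$, $z_x$, $z_{xx}$ in $L^\infty$ by (\ref{sob}). With (\ref{theta}) this gives
\[
\|(\A-\mu\partial_x^2)z\|\le C\|z\|_2,\qquad
\|(\A-\mu\partial_x^2)z\|_1\le\theta\mu\|z\|_3+C\|z\|_2^{1/2}\|z\|_3^{1/2}.
\]
For $1\le i\le l$ we have $[\A^{(i)}J^iz]_1\le C\gamma^{-1}[z]_3$ by (\ref{Ai}). Now suppose $N(z)\le1$. Then $[z]_2\le\gamma^{-1/2}$ and $[z]_3\le\mu^{-1/2}$, so
\[
[Kz]_0\le C\gamma^{-1/2},\qquad[Kz]_1\le\theta\mu^{1/2}+C\gamma^{-1/4}.
\]
We apply (\ref{sharp}) to $y=S(0,Kz)$. Since $[y]_2[y]_3\le C\gamma^{-1/2}N(y)^2$, we obtain
\[
(1-C\gamma^{-1/2})N(y)^2\le\theta^2+C\gamma^{-1/4}.
\]
As $\theta<1$, we can fix $\gamma$ so large that $N(y)\le(1+\theta)/2$. Hence (\ref{fp}) has a unique solution, and $N(v)\le CN(S(a,h))$. The estimate in $X^0$ follows from (\ref{bound}).
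\end{pf}

\subsection{Construction and Uniqueness of the Solution}

We set
\[
p=\sum_{j=0}^{l-1}\frac{t^j}{j!}\phi_j\quad\mbox{if }l\ge1,\qquad
p=(1+x)\ex^{-x}e\quad\mbox{if }l=0 .
\]
In both cases $p$ is a polynomial in $t$ with coefficients in $H^5$, and $\partial_t^{l+1}p=0$. Put
\[
a=\phi_l-\partial_t^lp\big|_{t=0},\qquad h=\partial_t^l(\alpha p_{xxx}+\A p+f).
\]
The compatibility conditions give $Bp=b$ and $a\in V$. By (\ref{Ai}), (\ref{data}) and $|e|\le C\|u_0\|_1$, we have $\|a\|_2+\|h\|_{L^2H^1}\le C\Lambda$. Let $v$ be given by Lemma \ref{fix}, and define
\[
u=p+J^lv .
\]
Then $u$ belongs to $C^lH^2\cap H^lH^3$ with norm at most $C\Lambda$. Moreover $Bu=b$, and $\partial_t^ju|_{t=0}=\phi_j$ for $0\le j\le l$.

Since $v_t\in L^2(0,T;L^2)$, the residual $E=u_t-\alpha u_{xxx}-\A u-f$ lies in $H^l(0,T;L^2)$. By (\ref{leib}),
\[
\partial_t^lE=v_t-Lv-Kv-h=0,
\]
and by (\ref{phi}), $\partial_t^jE|_{t=0}=0$ for $j<l$. Hence $E=0$, and $u$ is a solution.

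The difference of two solutions in $X^0$ solves the problem of Lemma \ref{fix} with $l=0$ and zero data. It therefore vanishes.

\subsection{Regularity in $x$}

The remaining regularity is read off from
\begin{equation}\label{ode}
\alpha u_{xxx}=u_t-(\A u+f).
\end{equation}
Let $0\le j<l$ and $s=3(l-j)-1$. Suppose that $u\in C^{j+1}H^s$, which we know for $j=l-1$. Then $u_t$, $f$ and $\A_n(w)-\A_n(0)$ belong to $C^jH^s$. For $0\le r\le s$, (\ref{sob}) and (\ref{ode}) show that
\[
u\in C^jH^{r+2}\ \Longrightarrow\ \A u\in C^jH^r\ \Longrightarrow\ u\in C^jH^{r+3}.
\]
Taking $r=s-2,\ s-1,\ s$ in turn gives $u\in C^jH^{2+3(l-j)}$. By descending induction on $j$, we obtain $u\in\tilde X^l$ and $\|u\|_{\tilde X^l}\le C\Lambda$.

Next suppose that $u\in H^{j+1}H^{3(l-j)}$, which again we know for $j=l-1$. By (\ref{ode}), $u\in H^jH^{3+3(l-j)}$ if and only if $\A u+f\in H^jH^{3(l-j)}$. Descending induction shows that $u\in X^l$ if and only if $\A u+f\in W^l$, and that in this case $\|u\|_{X^l}\le C(\Lambda+\|\A u+f\|_{W^l})$.

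Finally, $u$, $u_x$ and $u_{xx}$ belong to $C^jH^{3(l-j)}$ for all $j<l$. If $w\in W^l$, then (\ref{sob}) and (\ref{coef}) give $\A u\in W^l$ and $\|\A u\|_{W^l}\le C\Lambda$. This completes the proof of the main theorem.

\begin{Th}\label{main}
Let $\alpha\ne0$, $T>0$, and let $l\ge0$ be an integer. Suppose that $u_0\in H^{2+3l}$, $f\in Y^l$ and $w\in Z^l$ satisfy the compatibility conditions up to order $l$.
\begin{itemize}
\item[{\rm(i)}] Problem {\rm(\ref{neg})} for $\alpha<0$, and problem {\rm(\ref{pos})} for $\alpha>0$, has a unique solution $u\in X^0$. It belongs to $\tilde X^l$, and
\[
\|u\|_{\tilde X^l}\le C\big(\|u_0\|_{2+3l}+\|f\|_{Y^l}\big).
\]
\item[{\rm(ii)}] The solution belongs to $X^l$ if and only if $\A(w,\partial_x)u+f\in W^l$. For $l=0$ this is no restriction.
\item[{\rm(iii)}] If $w\in W^l$, then $u\in X^l$ if and only if $f\in W^l$, and in that case
\[
\|u\|_{X^l}\le C\big(\|u_0\|_{2+3l}+\|f\|_{Y^l}+\|f\|_{W^l}\big).
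\]
\end{itemize}
The constants depend only on $\alpha$, $T$, $l$, the functions $\A_n$, and a bound for $\|w\|_{Z^l}$, and in {\rm(iii)} also on a bound for $\|w\|_{W^l}$.
\end{Th}

\section{The Assumptions on $f$ and $w$}

We show that for $l\ge1$ and either sign of $\alpha$, neither $f\in W^l$ nor $w\in W^l$ can be omitted from the sufficient condition for $u\in X^l$. Take $m=k=1$ and $e=0$, and choose $\psi\in H^{3l-1}\setminus H^{3l}$ with support in $[2,3]$. Regarded as a function independent of $t$, $\psi$ belongs to $Y^l\cap Z^l$. In both examples below every $\phi_j$ vanishes near $x=0$, so all the hypotheses of Theorems 5.1 and 6.1 of \cite{AI1} hold.

First let $\A=\partial_x^2$, $w=0$, $u_0=0$ and $f=\psi$. A solution in $X^l$ would give
\[
\psi=u_t-\alpha u_{xxx}-u_{xx}\in L^2H^{3l},
\]
which is false.

Next let $\A=\partial_x^2+w$, $w=\psi$ and $f=0$, and let $u_0\in C_c^\infty(\R_+)$ equal $1$ on $[1,4]$. A solution in $X^l$ would give $\psi u\in L^2H^{3l}$ in the same way. For small $t$ we have $u(t)\ge1/2$ on $[1,4]$, and $u(t)\in H^{3l+2}$. Dividing by $u(t)$ at a suitable $t$, we again get $\psi\in H^{3l}$, a contradiction.

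\end{document}
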